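\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,a4wide}

\title{The specialisation problem for nef cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Nef}{\operatorname{Nef}}
\newcommand{\Curv}{\overline{\operatorname{Curv}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\begin{document}

\maketitle

In a smooth projective family, the nef cone is the same for all fibres
outside a countable union of proper closed subsets of the base. Over
the complex numbers such a union misses most points. Over a countable
field such as $\overline{\Q}$ it might contain every closed point, so
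it is not clear that the cone of the generic fibre occurs for any
member of the family.

For the vector space containing the cone, this difficulty has been
overcome. Andr\'e \cite{Andre} proved that over an algebraically closed
field of characteristic 0, some closed fibre has the same Picard number
as the geometric generic fibre. Maulik--Poonen \cite{MP} gave a
$p$-adic proof, and Ambrosi \cite{Ambrosi} and Christensen
\cite{Christensen} treated fields of characteristic $p$ other than
$\overline{\mathbf{F}}_p$. One can ask whether the closed fibre may be
chosen to have the generic nef cone as well. For Fano manifolds in
characteristic 0 the cone is constant, by a theorem of Wi\'sniewski
\cite{Wisniewski}. In the other direction, nefness is not an open
condition for real divisors (Lesieutre \cite{Lesieutre2014}), nor for
line bundles in positive characteristic (Langer \cite{Langer}). As far
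as we know the question has remained undecided, even for surfaces over
$\overline{\Q}$.

We answer it over every algebraically closed field, by showing that the
nef cone of a rational surface can encode any infinite finitely
generated field. By the {\it numerical type} of a surface we mean its
lattice of divisor classes, together with the intersection form, the
canonical class and the nef cone.

\begin{theorem} \label{thm-main}
\quad (1) Let $F$ be an infinite finitely generated field. There is a
smooth projective rational surface over $\overline{F}$ whose numerical
type occurs over an algebraically closed field $k$ if and only if $F$
embeds in $k$.

\quad (2) Let $k$ be an algebraically closed field of finite
transcendence degree over its prime field. There is a smooth projective
family of rational surfaces over a curve over $k$, of constant Picard
number, in which every closed fibre has strictly smaller nef cone than
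the geometric generic fibre.
\end{theorem}

The hypothesis in (2) is necessary (Proposition \ref{prop-infinite}).
Taking $F=\Q(t)$ in (1) gives a complex rational surface, of Picard
number 22, whose numerical type is not that of any surface over
$\overline{\Q}$. No finite set of curves can be responsible for this:
by the Nullstellensatz, finitely many incidence conditions with a
complex solution also have an algebraic one.

The infinitely many curves we need come from Mordell--Weil translations
of several elliptic fibrations on one surface. The construction uses
two earlier ideas. Blanc \cite{Blanc} used the fact that maps fixing a
plane cubic pointwise can be made regular on a common blowup. The idea
of letting automorphisms act by affine maps on a rational curve, and
then blowing up a point of it, comes from the constructions of
non-finitely generated automorphism groups by Lesieutre
\cite{Lesieutre2018} and Dinh--Oguiso \cite{DO}. See also Oguiso
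\cite{Oguiso}, who uses a transcendental multiplier, and
Dinh--Oguiso--Yu--Zhou \cite{DOYZ} for rational surfaces.

Our theorem concerns the whole cone. It does not decide whether nefness
of a single line bundle is an open condition in characteristic 0.

\section{The specialisation problem} \label{sect-problem}

We begin by formulating the question and collecting two facts about
negative curves. Ground fields are algebraically closed, of any
characteristic, and surfaces are smooth, projective and connected.

For a smooth projective variety $X$, write $N^1(X)_\Z$ for the group of
divisors modulo numerical equivalence, and $\Nef(X)$ for the nef cone
in $N^1(X)=N^1(X)_\Z\otimes\R$. On a surface the dual of $\Nef(X)$ is
the closed cone of curves $\Curv(X)$, whose elements we call {\it
pseudoeffective}. An {\it isomorphism of numerical types} between
surfaces $X$ and $\tilde X$, possibly over different fields, is an
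isometry $N^1(X)_\Z \to N^1(\tilde X)_\Z$ taking $K_X$ to
$K_{\tilde X}$ and $\Nef(X)$ onto $\Nef(\tilde X)$. It then also takes
$\Curv(X)$ onto $\Curv(\tilde X)$. None of these objects changes under
an extension of algebraically closed fields.

A {\it family} over $k$ is a smooth projective morphism
$\mathcal{X}\to U$ with connected fibres, where $U$ is a variety over
$k$. Let $X_{\bar\eta}$ be its geometric generic fibre. For each closed
point $u\in U$ there is an injective specialisation map
$N^1(X_{\bar\eta})\to N^1(X_u)$, well defined up to the Galois action
on the source \cite[Section 3]{MP}. A class whose specialisation is nef
is itself nef, because ampleness is an open condition. Call $X_u$ {\it
typical} if the specialisation map is bijective and identifies the two
nef cones.

\begin{question} \label{question}
Does every family over $k$ have a typical closed fibre?
\end{question}

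Over a large field a standard argument gives a positive answer.

\begin{proposition} \label{prop-infinite}
If $k$ has infinite transcendence degree over its prime field, then
every family over $k$ has a typical closed fibre.
\end{proposition}
{\bf Proof:} The family descends to a family $\mathcal{X}_0\to U_0$
over an algebraically closed subfield $k_0$ of finite transcendence
degree. Let $Y$ be the geometric generic fibre of $\mathcal{X}_0$.
After replacing $U_0$ by a variety \'etale over it, we may assume that
$N^1(Y)$ is spanned by line bundles defined on $\mathcal{X}_0$. The
function field $k_0(U_0)$ embeds in $k$ over $k_0$, and an embedding
gives a closed point $u\in U$ lying over the generic point of $U_0$.
Both $X_u$ and $X_{\bar\eta}$ are obtained from $Y$ by extending the
ground field, and specialisation matches the restrictions of the line
bundles on $\mathcal{X}_0$. So $X_u$ is typical. \quad QED

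\medskip
The next lemma lets us recover curves from a numerical type.

\begin{lemma} \label{lemma-negative}
Let $\phi$ be an isomorphism of numerical types from $X$ to $\tilde X$,
and let $Z\subset X$ be an irreducible curve whose class is primitive
in $N^1(X)_\Z$. Suppose that either $p_a(Z)=0$ and $Z^2<0$, or
$p_a(Z)=1$ and $Z^2\leq -2$. Then $\phi(Z)$ is the class of an
irreducible curve of the same arithmetic genus.
\end{lemma}
{\bf Proof:} An irreducible curve of negative square spans an extremal
ray of the closed cone of curves, and every extremal ray of negative
square is spanned by an irreducible curve \cite[Lemma 6.2]{Debarre}.
So there is an irreducible curve $\tilde Z$ of class $m\phi(Z)$, where
$m$ is a positive integer by primitivity. Adjunction gives
\[
2p_a(\tilde Z)-2=m\,(2p_a(Z)-2)+(m^2-m)Z^2 .
\]
For $m\geq 2$ the right side is less than $-2$ under either hypothesis.
Hence $m=1$. \quad QED

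\begin{lemma} \label{lemma-point}
Let $Z$ be a $(-1)$-curve on a surface $T$, and let $\pi:S\to T$ be the
blowup of a point $p$, with exceptional curve $E_p$. Then
$\pi^*Z-E_p$ is pseudoeffective if and only if $p\in Z$.
\end{lemma}
{\bf Proof:} If $p\in Z$, this is the class of the proper transform of
$Z$. If not, contract $Z$ on $T$, and let $A$ be the pullback to $S$ of
a very ample divisor on the resulting surface. Then $A-E_p$ is
basepoint-free and $(A-E_p)\cdot(\pi^*Z-E_p)=-1$. \quad QED

\section{Lines and a cubic in $\PP^2$} \label{sect-config}

Here we construct our surfaces, and find on them a divisor class for
each polynomial with integer coefficients.

Fix $n\geq 2$. A {\it configuration} over $k$ consists of an
irreducible cubic curve $B\subset\PP^2$, lines $C,D,L_1,\ldots,L_n$,
and $6+7n$ distinct smooth points of $B$, as follows:
\begin{itemize}
\item three points on $C$, one of which we call $c$, and three points
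  on $D$;
\item for each $i$, three points $q_i,q_i',q_i''$ on $L_i$;
\item for each $i$, four points $r_i,r_i',s_i,s_i'$ such that the
  triples
\[
(q_i,r_i,s_i),\quad (q_i,r_i',s_i'),\quad
(q_i',r_i',s_i),\quad (q_i',r_i,s_i')
\]
are collinear.
\end{itemize}
The four triples are linearly equivalent divisors on $B$. Subtracting
the last two from the first two gives
\begin{equation} \label{eq-torsion}
\OO_B(2q_i'-2q_i)\cong\OO_B .
\end{equation}
The only purpose of the last four points is to make this relation a
consequence of incidences.

Let $T$ be the blowup of $\PP^2$ in all $6+7n$ points. We write $H$ for
the class of a line and $E_x$ for the exceptional curve over $x$, and
we denote proper transforms of plane curves by the same letters as the
curves. Put $o=C\cap D$; this point is not on $B$. Let $p\in T$ be the
point where $E_c$ meets $C$, and choose a coordinate $z$ on $C$ with
$z(p)=0$ and $z(o)=\infty$. The {\it surface of the configuration} is
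the blowup $S$ of $T$ at $p$. We identify classes with their pullbacks,
so that $H$, the $E_x$ and $E_p$ form a basis of $N^1(S)_\Z$.

For each $i$, let $Y_i$ be the blowup of $\PP^2$ in the nine points
where $B$ meets $\Phi_i=C+D+L_i$. The pencil spanned by $B$ and
$\Phi_i$ defines a genus one fibration $Y_i\to\PP^1$. Its fibres have
class $-K_{Y_i}$, so it is relatively minimal, and its sections are
exactly the $(-1)$-curves on $Y_i$. The generic fibre is a regular,
geometrically integral plane cubic. Its smooth locus is a torsor under
its Jacobian, so we can translate it by the degree 0 divisor
\[
\Delta_i=2E_{q_i'}-2E_{q_i}.
\]
By uniqueness of the minimal regular model \cite[Section 9.3]{Liu}, the
translation extends to an automorphism $\tau_i$ of $Y_i$. This holds
also if the fibration is quasi-elliptic.

Let $g$ be the rational function on $\PP^2$ given by an equation of $C$
divided by an equation of $D$.

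\begin{lemma} \label{lemma-translation}
The automorphism $\tau_i$ fixes $B$ pointwise and preserves each of
$C$, $D$ and $L_i$. It therefore lifts to $T$, and acts on $C$ by an
affine map $z\mapsto\lambda_iz+\beta_i$. If $o\notin L_i$, then
\[
\lambda_i=\bigl(g(q_i)/g(q_i')\bigr)^2 .
\]
\end{lemma}
{\bf Proof:} Let $\Phi$ be one of the fibres $B$ and $\Phi_i$, and let
$y$ be a smooth point of $\Phi$. Pull back the fibration to the
completed local ring of $\PP^1$ at the corresponding point. By Hensel's
lemma there is a section $\sigma$ through $y$. The divisor
$\tau_i(\sigma)-\sigma-\Delta_i$ is principal on the generic fibre, so
it is linearly equivalent to a divisor $V$ supported on $\Phi$.

We claim that $V$ is a multiple of $\Phi$. This is clear for $\Phi=B$.
For $\Phi=\Phi_i$ the three components have square $-2$ and pairwise
intersection number 1, so the degrees of $V$ on them are congruent
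modulo 3. On the other hand $\Delta_i$ has degree 0 on each component.
So these degrees are $(0,0,0)$ if $y$ and $\tau_i(y)$ lie on the same
component, and a permutation of $(1,-1,0)$ otherwise. Only the first
case is possible. This proves the claim, and shows that $\tau_i$
preserves each component. Restricting to $\Phi$, we obtain
\begin{equation} \label{eq-fibre}
\OO_\Phi(\tau_i(y)-y)\cong\OO_\Phi(2q_i'-2q_i).
\end{equation}

Distinct smooth points of an irreducible cubic are not linearly
equivalent, so (\ref{eq-torsion}) and (\ref{eq-fibre}) show that
$\tau_i$ is the identity on $B$. Since $T$ is obtained from $Y_i$ by
blowing up points of $B$, the automorphism lifts. It fixes
$o=C\cap D$, so its action on $C$ is affine.

Now suppose $o\notin L_i$, so that $\Phi_i$ is a triangle. Its vertex
$v_i=C\cap L_i$ is fixed by $\tau_i$. Take $y\in C$ general. By
(\ref{eq-fibre}) there is a rational function $h$ on $\Phi_i$,
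invertible at the vertices, with divisor $\tau_i(y)-y+2q_i-2q_i'$. It
is constant on $D$, and we scale it to be 1 there. The function $g$
restricts to a coordinate on $L_i$, with its zero at $v_i$ and its pole
at $D\cap L_i$. Therefore
\[
h_{|C}=\frac{z-z(\tau_i(y))}{z-z(y)},\qquad
h_{|L_i}=\left(\frac{g-g(q_i)}{g-g(q_i')}\right)^2 .
\]
At $v_i$ the first expression equals $\lambda_i$ and the second equals
$(g(q_i)/g(q_i'))^2$. \quad QED

\medskip
The commutator $\kappa=\tau_1\tau_2\tau_1^{-1}\tau_2^{-1}$ acts on $C$
by a translation $z\mapsto z+e$. Its conjugate by
$\tau^\alpha=\tau_1^{\alpha_1}\cdots\tau_n^{\alpha_n}$ acts by
$z\mapsto z+e\lambda^\alpha$, where
$\lambda=(\lambda_1,\ldots,\lambda_n)$. For a polynomial
$P=\sum_\alpha m_\alpha X^\alpha$ in $\Z[X_1,\ldots,X_n]$, define
\[
w_P=\prod_\alpha\tau^\alpha\kappa^{m_\alpha}(\tau^\alpha)^{-1}
\in\operatorname{Aut}(T),
\]
with the factors in lexicographic order. As a word in the $\tau_i$ this
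depends only on $P$. It acts on $C$ by
\begin{equation} \label{eq-word}
z\mapsto z+eP(\lambda).
\end{equation}

\begin{proposition} \label{prop-test}
The class $w_P(E_c)-E_p$ is pseudoeffective on $S$ if and only if
$eP(\lambda)=0$.
\end{proposition}
{\bf Proof:} The $(-1)$-curve $w_P(E_c)$ on $T$ meets $C$ only at
$w_P(p)$. Since $p\in C$, it contains $p$ exactly when $w_P(p)=p$. Now
apply (\ref{eq-word}) and Lemma \ref{lemma-point}. \quad QED

\medskip
It remains to see that the multipliers $\lambda_i$ can be prescribed.

\begin{proposition} \label{prop-exist}
Let $F$ be an infinite field, generated over its prime field by
$a_2,\ldots,a_n$, where $n\geq2$. There is a configuration over
$\overline{F}$ for which $e\neq0$ and $\lambda_1,\ldots,\lambda_n$
generate $F$.
\end{proposition}
{\bf Proof:} Take a smooth cubic $B$, with a flex as origin, which has
a point $\epsilon$ of order 2. (In characteristic 2, take $B$
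ordinary.) Choose lines $C$ and $D$ meeting $B$ in six distinct points.
For $q\in B$ let $L(q)$ be the line through $q$ and $q+\epsilon$; its
third point on $B$ is $-2q-\epsilon$. Put
\[
\mu(q)=\bigl(g(q)/g(q+\epsilon)\bigr)^2 .
\]
The zero set of $g$ on $B$ has three elements, so it is not stable
under translation by $\epsilon$. Hence $\mu$ is not constant, and
defines a surjective map $B\to\PP^1$.

We choose the lines $L_i=L(q_i)$ in turn, with $q_i'=q_i+\epsilon$. For
all but finitely many $q$, the three points of $B\cap L(q)$ are
distinct from each other and from those already chosen, and
$\mu(q)\neq1$. The last condition implies $o\notin L(q)$, since $g$ is
constant along lines through $o$. For $i=2$ we also require that $L(q)$
avoid $v_1=C\cap L_1$. This excludes only finitely many more $q$.
Indeed $v_1\notin B$, so projection from $v_1$ has degree 3 on $B$, and
a map of odd degree cannot be invariant under translation by
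$\epsilon$.

By Lemma \ref{lemma-translation} we have $\lambda_i=\mu(q_i)$. So at
each step $\lambda_i$ can be given any value in $\overline{F}$ outside
a finite set. Choose $\lambda_1\in F$ so that it generates an infinite
subfield $F_1$. In characteristic 0 this is no restriction, and
otherwise we take $\lambda_1$ transcendental over the prime field. For
$i\geq2$ choose $\lambda_i$ in the infinite set $a_i+F_1$. Then the
$\lambda_i$ generate $F$.

Because $\lambda_i\neq1$, the only fixed point of $\tau_i$ on
$C\setminus\{o\}$ is $v_i$. As $v_1\neq v_2$, the actions of $\tau_1$
and $\tau_2$ on $C$ do not commute, so $e\neq0$. To complete the
configuration, choose the $r_i$ general on $B$ and set
$r_i'=r_i+\epsilon$, $s_i=-q_i-r_i$ and $s_i'=s_i+\epsilon$. \quad QED

\section{Nef cones} \label{sect-cones}

This section proves part (1) of Theorem \ref{thm-main}. Let $S$ be the
surface of a configuration, let $\tilde S$ be any surface over an
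algebraically closed field $k$, and let $\phi$ be an isomorphism of
numerical types from $S$ to $\tilde S$. We first show that $\tilde S$
also comes from a configuration, and then that $\phi$ respects the
automorphisms $\tau_i$. Proposition \ref{prop-test} can then be applied
to both surfaces.

\begin{lemma} \label{lemma-recover}
The surface $\tilde S$ is the surface of a configuration over $k$, and
$\phi$ takes $H$, $E_x$ and $E_p$ to the corresponding classes on
$\tilde S$.
\end{lemma}
{\bf Proof:} The classes $E_p$, $E_c-E_p$ and $E_x$ for $x\neq c$ are
primitive, and are represented on $S$ by smooth rational curves of
negative square. By Lemma \ref{lemma-negative} the same holds for their
images on $\tilde S$. Contract the curve of class $\phi(E_p)$ to a
point $\tilde p$ on a surface $\tilde T$. The other curves become
disjoint $(-1)$-curves $\tilde E_x$, with $\tilde p\in\tilde E_c$.
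Contracting these too, we reach a surface of Picard number 1 with
canonical class $-3\phi(H)$, where $\phi(H)$ is nef of square 1. This
is a del Pezzo surface of degree 9, hence $\PP^2$. So $\tilde T$ is the
blowup of $\PP^2$ in distinct points $\tilde x$, indexed by the points
$x$ of the original configuration.

Now consider on $S$ the proper transforms of $B$, of the lines $C$, $D$
and $L_i$, and of the $4n$ lines through the remaining collinear
triples. On $T$, the only one of these curves containing $p$ is $C$:
the other lines miss $c$, and $B$ is transverse to $C$ there. So each
line gives a smooth rational curve of class $H-E_x-E_{x'}-E_{x''}$,
with an extra term $-E_p$ in the case of $C$. The cubic gives a curve
of arithmetic genus 1, class $3H-\sum_xE_x$ and square $3-7n$.

Lemma \ref{lemma-negative} applies to all of these curves. It shows
that the corresponding triples of points $\tilde x$ are collinear, that
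all the $\tilde x$ are smooth points of an irreducible cubic, and that
$\tilde p$ lies on the proper transform of the line corresponding to
$C$. \quad QED

\medskip
We mark with a tilde all objects attached to this second configuration.
Its cubic may be singular and three of its lines may be concurrent,
which is why we allowed these cases in Section \ref{sect-config}.

\begin{lemma} \label{lemma-intertwine}
On $N^1(T)$ we have $\phi\circ\tau_i=\tilde\tau_i\circ\phi$ for all
$i$.
\end{lemma}
{\bf Proof:} A class on $Y_i$ is nef exactly when its pullback to $S$
is nef. So $\phi$ restricts to an isomorphism of numerical types from
$Y_i$ to $\tilde Y_i$. Classes of square $-1$ or $-2$ are primitive.
Lemma \ref{lemma-negative}, applied to this restriction and its
inverse, therefore shows that it matches up the $(-1)$-curves of the
two surfaces, and also their $(-2)$-curves.

Let $M\subset N^1(Y_i)_\Z=\operatorname{Pic}(Y_i)$ be the kernel of
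restriction to the generic fibre. It is generated by the components of
fibres, that is, by $K_{Y_i}$ and the $(-2)$-curves. Hence
$\phi(M)=\tilde M$.

Let $x$ be one of the nine basepoints of the pencil. Then
$\tau_i(E_x)$ is a $(-1)$-curve whose class lies in $E_x+\Delta_i+M$.
It is the only one, because two sections whose classes agree modulo $M$
give linearly equivalent points of the generic fibre, and so coincide.
The same description holds on $\tilde Y_i$, and
$\phi(\Delta_i)=\tilde\Delta_i$. It follows that
$\phi(\tau_i(E_x))=\tilde\tau_i(\tilde E_x)$.

These nine classes, together with the invariant class $K_{Y_i}$, span
$N^1(Y_i)$. The other exceptional classes on $T$ and $\tilde T$ are
fixed by $\tau_i$ and $\tilde\tau_i$ respectively. So the identity
holds on all of $N^1(T)$. \quad QED

\begin{theorem} \label{thm-field}
Let $F$ be an infinite finitely generated field, and let $S$ be the
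surface of a configuration given by Proposition \ref{prop-exist}. The
numerical type of $S$ occurs over an algebraically closed field $k$ if
and only if $F$ embeds in $k$.
\end{theorem}
{\bf Proof:} An embedding of $F$ in $k$ extends to $\overline{F}$, and
the base change of $S$ has the same numerical type as $S$.

Conversely, suppose $\tilde S$ and $\phi$ are given over $k$. By Lemmas
\ref{lemma-recover} and \ref{lemma-intertwine}, for every
$P\in\Z[X_1,\ldots,X_n]$ we have
\[
\phi\bigl(w_P(E_c)-E_p\bigr)=\tilde w_P(\tilde E_c)-\tilde E_p .
\]
Since $\phi$ identifies the closed cones of curves, Proposition
\ref{prop-test} gives
\[
eP(\lambda)=0\quad\Longleftrightarrow\quad
\tilde eP(\tilde\lambda)=0 .
\]
We have $e\neq0$, so taking $P=1$ shows $\tilde e\neq0$. Evaluation at
$\lambda$ and evaluation at $\tilde\lambda$ therefore have the same
kernel in $\Z[X_1,\ldots,X_n]$. The fraction field of the quotient by
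this kernel is $F$, so $\lambda_i\mapsto\tilde\lambda_i$ defines an
embedding of $F$ in $k$. \quad QED

\begin{corollary}
There is a complex rational surface of Picard number $22$ whose
numerical type occurs neither over $\overline{\Q}$ nor in positive
characteristic.
\end{corollary}
{\bf Proof:} The surface $S$ has Picard number $8+7n$. Take $F=\Q(t)$
and $n=2$, and embed $\overline{F}$ in the complex numbers. \quad QED

\section{Families} \label{sect-families}

We now deduce part (2) of Theorem \ref{thm-main}, by spreading out one
of our surfaces over a curve.

Let $k$ be algebraically closed, with a finite transcendence basis
$t_1,\ldots,t_d$ over its prime field. Let $t$ be a new variable, and
let $F$ be the field generated by $t_1,\ldots,t_d,t$. Then
$\overline{F}=\overline{k(t)}$. Since $F$ has transcendence degree
$d+1$, it does not embed in $k$.

Choose a configuration as in Proposition \ref{prop-exist}, with surface
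$S$. It is defined over a finite extension of $k(t)$, which is the
function field of a smooth curve $U$ over $k$. After shrinking $U$ we
may assume that it specialises to a configuration at every closed
point. Blowing up the $6+7n$ disjoint sections of $\PP^2\times U$ gives
a family $\mathcal{T}\to U$. Blowing up the further section $p$ gives a
family $\mathcal{S}\to U$ with geometric generic fibre $S$.
Specialisation identifies the bases $H,E_x,E_p$ of the lattices of $S$
and of each closed fibre $S_u$, and so preserves intersection forms and
canonical classes.

\begin{theorem} \label{thm-family}
For every closed point $u\in U$, the cone $\Nef(S_u)$ is strictly
contained in $\Nef(S)$.
\end{theorem}
{\bf Proof:} The containment holds in any family. If it were an
equality, the numerical type of $S$ would occur over $k$. Theorem
\ref{thm-field} would then give an embedding of $F$ in $k$. \quad QED

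\medskip
Theorem \ref{thm-main} is now proved. Together with Proposition
\ref{prop-infinite}, it shows that Question \ref{question} has a
positive answer exactly when $k$ has infinite transcendence degree.
Taking products with projective spaces gives counterexamples in every
fibre dimension at least 2.

The construction also exhibits a curve responsible for each jump, and
shows that automorphism groups jump at the same points.

\begin{corollary}
After shrinking $U$, every closed fibre $S_u$ contains a $(-2)$-curve
whose class is not pseudoeffective on $S$. It also has an automorphism
whose action on $N^1(S_u)=N^1(S)$ is not induced by any automorphism
of $S$.
\end{corollary}
{\bf Proof:} Shrink $U$ so that the finitely many $\tau_i$ extend to
automorphisms of $\mathcal{T}$ over $U$, and so that $z$ is a
coordinate on $C$ in every fibre. Then $\lambda_i$ and $e$ are regular
functions on $U$, and (\ref{eq-word}) holds on every fibre.

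Fix $u$. Since $F$ does not embed in $k$, there is an integer
polynomial $P$ with $P(\lambda)\neq0$ and $P(\lambda(u))=0$. The
automorphism $w_P$ of $T_u$ then fixes $p$, so it lifts to $S_u$. The
lift takes the $(-2)$-curve of class $E_c-E_p$ to a $(-2)$-curve of
class $w_P(E_c)-E_p$. On $S$ the first class is effective, while the
second is not pseudoeffective by Proposition \ref{prop-test}. So the
action of the lift does not preserve $\Curv(S)$. \quad QED

\end{document}
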